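\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm_main}}
\newtheorem*{thmB}{Theorem \ref{thm_all}}
\newtheorem*{qst*}{Question}

\newcommand{\IET}{\mathrm{IET}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\m}{^{-1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calV}{\mathcal{V}}

\title{Generic pairs of interval exchanges are not free:\\ a proof by continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahmani, Fujiwara and Guirardel showed that, under an admissibility condition on one of the two permutations, the pairs in a dense open set of pairs of interval exchange transformations do not generate a free group of rank two. We give a short proof of their theorem that uses no estimates and no ergodic theory. A lemma on bijections of a set then removes the admissibility condition, an improvement first obtained by Gou\"ezel by other means.
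\end{abstract}

Cut $[0,1)$ into finitely many half-open intervals, and slide them into a new order. The bijections obtained in this way are the \emph{interval exchange transformations}. They form a group $\IET$, about which the following question remains open.

\begin{qst*}[Katok]
Is there a free subgroup of rank $2$ in $\IET$?
\end{qst*}

The transformations that reorder $n$ intervals according to a given permutation $\tau$ form an open simplex $\IET_\tau$, with the lengths of the intervals as coordinates. We give $\IET$ the topology of the disjoint union of these simplices. Call an index $i$ \emph{frozen} if $\tau(i)=i$ and $\tau$ preserves $\{1,\dots,i-1\}$. The permutation $\tau$ is \emph{admissible} if it has no frozen index, and $\IET_a$ is the union of the simplices of admissible permutations. The purpose of this note is to give a simple proof of the following theorem of Dahmani, Fujiwara and Guirardel \cite[Theorem 5.2]{DFG}.

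\begin{thmA}
The space $\IET\times\IET_a$ has a dense open subset in which every pair $(S,T)$ satisfies a non-trivial relation. In particular, $\langle S,T\rangle$ is not a non-abelian free group.
\end{thmA}

The last sentence follows from the Hopf property: any two generators of a free group of rank $2$ form a basis. It is the meaning of ``not free'' in \cite{DFG}; cyclic groups cannot be excluded, since $\id$ is an isolated point of $\IET$.

Two proofs should be compared with ours. The original one starts from two transformations $S_0,T_0$ with rational lengths. Near such a pair, a suitable commutator has small support. One then pushes $T_0$ in a direction that increases all its translation lengths, so that a power of the new transformation moves this support off itself. But the push also enlarges the support. The size of the push, the size of the support, the radii of two neighbourhoods and the exponent must therefore be balanced against one another by explicit estimates.

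Gou\"ezel \cite{Gouezel} recently proved the stronger statement that, for any two permutations, Lebesgue almost every pair satisfies a relation, and he deduced Theorem \ref{thm_main} from it. His proof uses the rigidity and unique ergodicity of typical interval exchanges, a Diophantine condition, and an iteration of commutators. He also cites work of Jay, which we have not consulted, for topological genericity under the admissibility condition, again by perturbation of rational pairs.

Our observation is that the estimates disappear if one starts from a pair in which \emph{only $S_0$ is rational}. If $S_0^N=\id$, then, whatever $T_0$ is, the support of $[S^N,T\m S^NT]$ shrinks to a finite set $F$ as $(S,T)$ tends to $(S_0,T_0)$. So we may choose $T_0$ first, once and for all. We choose it so that, for large $k$, no sum of $k$ of its translation lengths is a difference of two points of $F$; this is read off from the coefficient of a single irrational number. By continuity, $T^k$ then moves the support off itself for \emph{every} pair close to $(S_0,T_0)$.

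The same argument, with one more lemma, covers all permutations.

\begin{thmB}
The space $\IET\times\IET$ has a dense open subset in which every pair satisfies a non-trivial relation.
\end{thmB}

This statement also follows from \cite{Gouezel}. Only its proof is new, and we do not recover Gou\"ezel's result on Lebesgue measure.

Several ingredients are borrowed. The plan of displacing the support of a commutator comes from \cite{DFG}, as does the commutator itself; Novak \cite{Novak} followed the same plan independently for products of disjoint rotations. The vector $v$ of Lemma \ref{lem_drift} is the drifting direction of \cite{DFG} written in closed form. Up to sign, it is also the classical vector used to suspend an interval exchange (see \cite{Viana}). Lemma \ref{lem_cube}, which is needed only for Theorem \ref{thm_all}, is a variant of a proposition in \cite{Novak}. Everything we use from these sources is proved below.

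Section \ref{sec_prelim} sets up notation. Theorem \ref{thm_main} is proved in Section \ref{sec_generic}, and Theorem \ref{thm_all} in Section \ref{sec_all}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Translation lengths}

Let $T\in\IET_\tau$ have continuity intervals $I_1,\dots,I_n$, listed from left to right, with lengths $l=(l_1,\dots,l_n)$. Then $T$ translates $I_i$ by
\begin{equation}\label{eq_omega}
\omega_i(l)=\sum_{\tau(j)<\tau(i)}l_j-\sum_{j<i}l_j .
\end{equation}
We also write $\omega_i(T)$ for this number, and we regard $\omega_i$ as a linear form on $\bbR^n$. For both $T$ and $T\m$, the translation lengths and the endpoints of the continuity intervals are continuous functions of $T\in\IET_\tau$. If $i$ is frozen, then $\omega_i=0$, and we call $I_i$ a \emph{frozen interval} of $T$.

If all the $l_i$ lie in $\frac1q\bbZ$, then $T$ permutes the $q$ intervals $[\frac jq,\frac{j+1}q)$ by translations. Hence elements of finite order are dense in $\IET$.

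\subsection{Supports and words}

The \emph{support} of a bijection $g$ is the $g$-invariant set $\supp g=\{x\mid gx\neq x\}$. We have $\supp(h\m gh)=h\m(\supp g)$, and bijections with disjoint supports commute. We put $[g,h]=g\m h\m gh$, so that $[g,h]$ fixes $x$ exactly when $ghx=hgx$.

Let $\bbF$ be the free group on $s,t$. A \emph{non-trivial relation} for $(S,T)$ is a word $w\in\bbF\setminus\{1\}$ with $w(S,T)=\id$. Given $N\geq1$, define
\[
a_j=t^{-j}s^Nt^j,\qquad u_j=[a_j,a_{j+1}]=t^{-j}u_0t^j .
\]

\begin{lem}\label{lem_word}
Let $k\geq2$. A non-empty product of factors $u_0^{\pm1},u_k^{\pm1},u_{2k}^{\pm1},\dots$ in which consecutive factors have different indices is non-trivial in $\bbF$.
\end{lem}

\begin{proof}
When the product is expanded in the $a_j^{\pm1}$, consecutive factors still have different indices. So when it is expanded in $s$ and $t$, any two consecutive blocks $s^{\pm N}$ are separated by a non-zero power of $t$.
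\end{proof}

\section{A generic pair satisfies a relation}\label{sec_generic}

This section proves the following result.

\begin{thm}[\cite{DFG}]\label{thm_main}
The space $\IET\times\IET_a$ has a dense open subset in which every pair $(S,T)$ satisfies a non-trivial relation. In particular, $\langle S,T\rangle$ is not a non-abelian free group.
\end{thm}

\subsection{Shrinking the support}

Composition is not continuous on $\IET$, but the following substitute is enough.

\begin{lem}\label{lem_local}
Fix $(S_0,T_0)\in\IET\times\IET$ and $w\in\bbF$. For all but finitely many $x_0\in(0,1)$, there are neighbourhoods $J$ of $x_0$ and $\calV$ of $(S_0,T_0)$, and a continuous function $c:\calV\to\bbR$, such that
\[
w(S,T)(x)=x+c(S,T)\qquad\text{for all }x\in J,\ (S,T)\in\calV .
\]
\end{lem}

\begin{proof}
If $w$ is one of $s^{\pm1},t^{\pm1}$, this holds whenever $x_0$ is interior to a continuity interval of $w(S_0,T_0)$. If it holds for $w$ at $x_0$ with a function $c$, and for $w'$ at $w(S_0,T_0)(x_0)$ with a function $c'$, then it holds for $w'w$ at $x_0$ with the function $c+c'$, on smaller neighbourhoods. Since $w(S_0,T_0)$ is injective, each additional letter excludes only finitely many points.
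\end{proof}

\begin{lem}\label{lem_support}
Assume that $S_0^N=\id$, and let $T_0$ be arbitrary. There is a finite set $F\subset[0,1]$ with the following property: if $(S_m,T_m)\to(S_0,T_0)$, if $x_m\in\supp u_0(S_m,T_m)$, and if $x_m\to x$, then $x\in F$.
\end{lem}

\begin{proof}
Let $F$ consist of $0$, $1$, and the points excluded by Lemma \ref{lem_local} for the words $a_0$ and $a_1$. Suppose that $x\notin F$. On a fixed neighbourhood $J$ of $x$, and for large $m$, the maps $A_m=a_0(S_m,T_m)$ and $B_m=a_1(S_m,T_m)$ are translations by some numbers $\alpha_m$ and $\beta_m$. These numbers tend to $0$, because $a_0(S_0,T_0)=a_1(S_0,T_0)=\id$. For large $m$, the points $x_m$, $x_m+\alpha_m$ and $x_m+\beta_m$ thus lie in $J$, and
\[
A_mB_mx_m=x_m+\alpha_m+\beta_m=B_mA_mx_m .
\]
So $u_0(S_m,T_m)=[A_m,B_m]$ fixes $x_m$, a contradiction.
\end{proof}

\subsection{Drifting transformations}

\begin{dfn}
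A transformation $T_0\in\IET_\tau$ is \emph{drifting} if, for every finite set $D\subset\bbR$ and every large enough $k$, we have
\[
\omega_{i_1}(T_0)+\dots+\omega_{i_k}(T_0)\notin D
\]
for all non-frozen indices $i_1,\dots,i_k$ (repetitions are allowed).
\end{dfn}

\begin{lem}\label{lem_drift}
Drifting transformations are dense in every simplex $\IET_\tau$.
\end{lem}

\begin{proof}
Define $v\in\bbZ^n$ by $v_j=j-\tau(j)$. By \eqref{eq_omega},
\[
\omega_i(v)=\sum_{\tau(j)<\tau(i)}\bigl(j-\tau(j)\bigr)+\sum_{j<i}\bigl(\tau(j)-j\bigr).
\]
A sum of $p$ distinct positive integers is at least $1+\dots+p$, with equality only for $\{1,\dots,p\}$. So both sums above are non-negative. If both vanish, then $\tau$ preserves $\{1,\dots,\tau(i)-1\}$ and $\{1,\dots,i-1\}$. The first fact gives $i\geq\tau(i)$ and the second gives $\tau(i)\geq i$, so $i$ is frozen. Thus $\omega_i(v)$ is a positive integer for every non-frozen $i$.

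Let $T_0$ have lengths $r+\theta v$, where $r$ is a rational point of the simplex and $\theta$ is small and irrational. Since $\sum v_j=0$, this is a point of the simplex, and such points are dense. A sum of $k$ translation lengths of $T_0$ with non-frozen indices has the form $\rho+h\theta$, with $\rho\in\bbQ$ and $h$ an integer at least $k$. A real number has at most one expression $\rho+h\theta$ with $\rho\in\bbQ$ and $h\in\bbZ$. So it suffices to take $k$ larger than the finitely many values of $h$ that occur in $D$.
\end{proof}

\subsection{Displacing the support}

\begin{prop}\label{prop_displace}
Assume that $S_0^N=\id$ and that $T_0$ is drifting. For every large enough $k$, there is a neighbourhood of $(S_0,T_0)$ in which every pair $(S,T)$ has the following property: if $x$ and $T^kx$ both belong to $\supp u_0(S,T)$, then $x$ lies in a frozen interval of $T$.
\end{prop}

\begin{proof}
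Let $F$ be given by Lemma \ref{lem_support}, and take $k$ large enough for the set $D=\{y-x\mid x,y\in F\}$ in the definition of drifting. If no neighbourhood works, there are pairs $(S_m,T_m)\to(S_0,T_0)$, and points $x_m$ outside the frozen intervals of $T_m$, such that $x_m$ and $y_m=T_m^kx_m$ belong to $\supp u_0(S_m,T_m)$. Frozen intervals are fixed pointwise, so the orbit of $x_m$ under $T_m$ avoids them. Hence
\[
y_m-x_m=\omega_{i_1}(T_m)+\dots+\omega_{i_k}(T_m)
\]
for some non-frozen indices $i_1,\dots,i_k$. Pass to a subsequence along which these indices are constant, $x_m\to x$ and $y_m\to y$. Then $x,y\in F$ by Lemma \ref{lem_support}, so $\omega_{i_1}(T_0)+\dots+\omega_{i_k}(T_0)=y-x\in D$. This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The pairs $(S_0,T_0)$ with $S_0$ of finite order and $T_0$ drifting are dense, by Lemma \ref{lem_drift}. It is therefore enough to find, around each such pair in $\IET\times\IET_a$, an open set on which a non-trivial relation holds: the union of these sets is open and dense.

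Let $N$ be the order of $S_0$, and take $k\geq2$ and a neighbourhood of $(S_0,T_0)$ as in Proposition \ref{prop_displace}. There are no frozen intervals, so for $(S,T)$ in this neighbourhood, $U=u_0(S,T)$ and $T^{-k}UT^k=u_k(S,T)$ have disjoint supports. Thus $(S,T)$ satisfies the relation $[u_0,u_k]$, which is non-trivial by Lemma \ref{lem_word}.
\end{proof}

\section{Non-admissible permutations}\label{sec_all}

\begin{thm}[see also \cite{Gouezel}]\label{thm_all}
The space $\IET\times\IET$ has a dense open subset in which every pair satisfies a non-trivial relation.
\end{thm}

Powers of $T$ cannot move the part of $\supp U$ that lies in frozen intervals. Novak \cite{Novak} met the same difficulty for disjoint rotations, and solved it by finding a commutator of order dividing $6$. We use a stronger hypothesis than his, which shortens the verification. The second half of the proof is the familiar computation that produces $3$-cycles as commutators.

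\begin{lem}\label{lem_cube}
Let $U,P$ be bijections of a set, let $X=\supp U$, and let $Z$ be the set of fixed points of $P$. Assume that $X\cap P^{-j}X\subset Z$ for $j=1,2,3$. Put $A=[U,P]$ and $B=P^{-2}AP^2$. Then $[A,B]^3=\id$.
\end{lem}

\begin{proof}
Let $Y=\supp A\cap\supp B$. Since $\supp A\subset X\cup P\m X$ and $\supp B\subset P^{-2}X\cup P^{-3}X$, the hypothesis gives $Y\subset Z$.

Let $y\in Y$. Then $Ay=U\m P\m Uy$ is different from $y$, so $Uy\notin Z$. In particular $Uy\neq y$, so $Uy\in X\setminus Z$, and the hypothesis shows that $P\m Uy\notin X$. Hence $Ay=P\m Uy$ and $By=P^{-3}Uy$, and neither point is in $Z$. Thus $AY$ and $BY$ are disjoint from $Y$, and therefore so are $A\m Y$ and $B\m Y$.

It follows that, for $y\in Y$, the points $A^{\pm1}y$ lie in $\supp A\setminus Y$ and are fixed by $B$. Likewise the points $B^{\pm1}y$ are fixed by $A$. So $[A,B]=A\m B\m AB$ acts by
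\[
y\mapsto A\m y\mapsto B\m y\mapsto y .
\]
Finally, let $x\notin Y\cup A\m Y\cup B\m Y$. If $Ax\neq x$, then $x$ and $Ax$ lie in $\supp A\setminus Y$, so $B$ fixes both and $ABx=BAx$. The case $Bx\neq x$ is symmetric, and otherwise $A$ and $B$ both fix $x$. In all cases $[A,B]$ fixes $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all}]
As before, it suffices to work near a pair $(S_0,T_0)$ with $S_0^N=\id$ and $T_0$ drifting. Take $k\geq2$ large, and intersect the neighbourhoods given by Proposition \ref{prop_displace} for $k$, $2k$ and $3k$. For $(S,T)$ in this intersection, Lemma \ref{lem_cube} applies to $U=u_0(S,T)$ and $P=T^k$, because $T$ is the identity on its frozen intervals. So $(S,T)$ satisfies the relation
\[
\bigl[u_0\m u_k,\;u_{2k}\m u_{3k}\bigr]^3=\bigl(u_k\m u_0\,u_{3k}\m u_{2k}\,u_0\m u_k\,u_{2k}\m u_{3k}\bigr)^3,
\]
which is non-trivial by Lemma \ref{lem_word}.
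\end{proof}

\begin{thebibliography}{9}

\bibitem{DFG}
F.~Dahmani, K.~Fujiwara, and V.~Guirardel.
\newblock Free groups of interval exchange transformations are rare.
\newblock {\em Groups Geom. Dyn.}, 7(4):883--910, 2013. arXiv:1101.5909.

\bibitem{Gouezel}
S.~Gou\"ezel.
\newblock Almost every pair of interval exchange transformations does not generate a free group.
\newblock arXiv:2610.29993, 2026.

\bibitem{Novak}
C.~F. Novak.
\newblock Interval exchanges that do not occur in free groups.
\newblock {\em Groups Geom. Dyn.}, 6:755--763, 2012. arXiv:1007.3940.

\bibitem{Viana}
M.~Viana.
\newblock Ergodic theory of interval exchange maps.
\newblock {\em Rev. Mat. Complut.}, 19(1):7--100, 2006.

\end{thebibliography}

\end{document}
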